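\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Bes}{\mathcal B}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ty}{\mathfrak t}
\newcommand{\co}{\mathfrak c}
\newcommand{\BIP}{\mathrm{BIP}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Nm}[1]{\Bigl\|#1\Bigr\|}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The optimal order of the H\"ormander calculus]{The optimal order of the H\"ormander calculus under $R$-bounds}
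\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $0$-sectorial operator with a bounded $H^\infty$ calculus on a Banach space with Pisier's property $(\alpha)$. Kriegler and Weis showed that $R$-bounds of order $\alpha$ on the semigroup, the wave operators or the imaginary powers of $A$ give a H\"ormander calculus $\Hor^\beta_2$ for $\beta>\alpha+\frac12$. We determine exactly for which classes $\Hor^\beta_p$, $1<p<\infty$, and for which of their Besov variants, this conclusion holds, including the critical order. For $\alpha<\frac12$ and $p>2$ the order drops to $2\alpha+(1-2\alpha)/p$, and for $\alpha=\frac12$ there is a logarithmic gain. A single Hilbert space operator excludes all other classes. For norm bounded imaginary powers and for dyadic $R$-bounds we find the optimal threshold for every type and cotype.
\end{abstract}

\maketitle

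\section{Introduction}

By H\"ormander's theorem \cite{Ho}, $f(-\Delta)$ is bounded on $L^q(\R^d)$, $1<q<\infty$, if the dilates of $f$ have, locally and uniformly, more than $d/2$ derivatives in $L^2$. To measure smoothness of this kind, fix $0\ne\psi\in C_c^\infty(0,\infty)$. For $\beta>\frac1p$ the H\"ormander class $\Hor^\beta_p$ $(1<p<\infty)$ and its Besov variants $\Bes^\beta_{p,s}$ $(1\le p,s\le\infty)$ are given by the norms
\[
\|f\|_{\Hor^\beta_p}=\sup_{t>0}\|\psi f(t\cdot)\|_{W^\beta_p(\R)},\qquad
\|f\|_{\Bes^\beta_{p,s}}=\sup_{t>0}\|\psi f(t\cdot)\|_{B^\beta_{p,s}(\R)} .
\]
They do not depend on $\psi$, and
\begin{equation}\label{emb}
\Bes^\beta_{p,\min(p,2)}\subset\Hor^\beta_p\subset\Bes^\beta_{p,\infty}.
\end{equation}

Kriegler and Weis \cite{KW} derived multiplier theorems for abstract operators $A$ from bounds on one of the sets
\begin{align*}
(S)_\alpha&=\{(\Re z/|z|)^\alpha e^{-zA}:\ \Re z>0\},\\
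(W)_\alpha&=\{(1+|t|A)^{-\alpha}e^{itA}:\ t\in\R\},\\
(\BIP)_\alpha&=\{(1+|t|)^{-\alpha}A^{it}:\ t\in\R\}.
\end{align*}
Here and throughout $\alpha>0$. Their setting, which we keep, is the following.
\begin{itemize}
\item[(A)] $X$ is a Banach space with Pisier's property $(\alpha)$, for instance an $L^q$ space with $1\le q<\infty$. The operator $A$ is $0$-sectorial on $X$ and has a bounded $H^\infty(\Sigma_\sigma)$ calculus for some $\sigma<\frac\pi2$.
\end{itemize}
Their main result \cite[Theorem 1.1]{KW} states that if one of the three sets is $R$-bounded, then $A$ has an $R$-bounded $\Hor^\beta_2$ calculus for $\beta>\alpha+\frac12$. By embedding, this covers $\Hor^\beta_p$ for $\beta>\alpha+\max(\frac12,\frac1p)$. The converse implication essentially loses no derivatives, so a gap of at least half a derivative remains for all $\alpha$ and $p$. Jordan blocks show that the gap is real for $p=2$ and integer $\alpha$ \cite[Section 8.5]{KW}.

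In this paper we find the exact range of validity of this theorem. Put
\[
\beta_0(\alpha,p)=
\begin{cases}
\alpha+\frac1p, & p\le2,\\[2pt]
\alpha+\frac12, & p>2,\ \alpha\ge\frac12,\\[2pt]
2\alpha+\frac{1-2\alpha}{p}, & p>2,\ \alpha<\frac12 .
\end{cases}
\]
Call $(\beta,p,s)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $\beta>\beta_0(\alpha,p)$;
\item[(b)] $\beta=\beta_0(\alpha,p)$ and $s=1$;
\item[(c)] $\beta=\beta_0(\alpha,p)$, $\alpha=\frac12$, $p>2$ and $\frac1s>\frac12+\frac1p$.
\end{itemize}

\begin{thm}\label{main}
Let $\alpha>0$.
\begin{enumerate}
\item Assume (A), and let one of $(S)_\alpha$, $(W)_\alpha$, $(\BIP)_\alpha$ be $R$-bounded. Then $A$ has an $R$-bounded $\Bes^\beta_{p,s}$ calculus for every admissible triple $(\beta,p,s)$.
\item For each of the three sets there is an operator $A$ on a Hilbert space which satisfies (A), for which this set is $R$-bounded, and which has a bounded $\Bes^\beta_{p,s}$ calculus only for admissible triples.
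\end{enumerate}
\end{thm}

For $1<p<\infty$ the triple $(\beta_0,p,\min(p,2))$ is never admissible, so \eqref{emb} gives the answer for the H\"ormander classes.

\begin{cor}\label{maincor}
Let $1<p<\infty$. Under (A), the $R$-boundedness of $(S)_\alpha$, of $(W)_\alpha$ or of $(\BIP)_\alpha$ guarantees an $R$-bounded $\Hor^\beta_p$ calculus if and only if $\beta>\beta_0(\alpha,p)$.
\end{cor}

For every $\alpha$, the class $\Bes^{\alpha+1/2}_{2,1}$ contains all the classes in \cite[Theorem 1.1]{KW}. For $\alpha<\frac12$ the order itself is lowered: a scale invariant H\"older condition of any order above $2\alpha$ suffices. In particular the gap closes as $\alpha\to0$. Together with the converse statements in \cite[Theorems 6.1, 7.1, 7.4]{KW}, this shows that any one of the three sets is $R$-bounded for all $\alpha>0$ if and only if $A$ has an $R$-bounded $\Bes^\beta_{\infty,\infty}$ calculus for all $\beta>0$.

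Kriegler and Weis also consider a weaker hypothesis. Call one of the three sets \emph{dyadically $R$-bounded} if the families obtained by fixing $z$ or $t$ and replacing $A$ by $2^kA$, $k\in\Z$, are $R$-bounded uniformly in $z$ or $t$. For $(\BIP)_\alpha$ this is just norm boundedness. Let $X$ have type $\ty\in[1,2]$ and cotype $\co\in[2,\infty)$, and put
\[
\delta=\frac1\ty-\frac1\co,\qquad \frac1{p_*}=\max\Bigl(\frac1p,\delta\Bigr).
\]
Under this hypothesis, \cite[Theorems 6.1, 7.1, 7.4]{KW} give the orders $\beta>\alpha+\max(\frac12,\frac1{p_*})$. The correct threshold is
\[
\beta_\delta(\alpha,p)=
\begin{cases}
\alpha+\frac1{p_*}, & p_*\le2,\\[2pt]
\alpha+\frac1{p_*}+\min\bigl(1,\frac{2\alpha}{1-2\delta}\bigr)\bigl(\frac12-\frac1{p_*}\bigr), & p_*>2,
\end{cases}
\]
which agrees with $\beta_0$ for $\delta=0$.

\begin{thm}\label{dyadic}
Let $\alpha>0$, $1<p<\infty$ and $1\le\ty\le2\le\co<\infty$.
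\begin{enumerate}
\item Assume (A), let $X$ have type $\ty$ and cotype $\co$, and let one of $(S)_\alpha$, $(W)_\alpha$, $(\BIP)_\alpha$ be dyadically $R$-bounded. Then $A$ has an $R$-bounded $\Hor^\beta_p$ calculus for $\beta>\beta_\delta(\alpha,p)$.
\item For each of the three sets, this is false for every $\beta\in(\frac1p,\beta_\delta(\alpha,p))$. If $\delta<\frac12$, even a bounded calculus may fail. If $\ty=\min(q,2)$ and $\co=\max(q,2)$ with $1<q<\infty$, there is such a counterexample on an $L^q$ space.
\end{enumerate}
\end{thm}

On $L^q$ and for large $p$ the threshold is thus $\min(2\alpha+|\frac12-\frac1q|,\alpha+\frac12)$ if $q\ne2$. Unlike Theorem \ref{main}, Theorem \ref{dyadic} does not decide the critical order itself when $\beta_\delta>\beta_0$.

Multiplier theorems based on the growth of imaginary powers go back to Meda \cite{Me}. Haase and Pannasch \cite{HP} extended the corresponding part of \cite{KW} to sectors of positive angle. Kriegler \cite{Kr} characterized $\gamma$-bounds of order $\alpha$ for a group by a calculus for a class between $B^{\alpha+1}_{\infty,1}$ and $B^\alpha_{\infty,1}$.

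Our proofs borrow several ideas. The positive results use Coifman--Weiss transference through Gaussian sums, as do Le Merdy \cite{LM} and Haase \cite{Ha}. The exponent $2\alpha$ is familiar from the Peller type estimates in \cite{Ha} for a single semigroup of polynomial growth. We need a weighted version which treats all dyadic scales and all frequencies at once. Rozendaal \cite{Ro} combined transference with type and cotype for bounded symbols. To pass to symbols in $L^p$ we use random pavings in the spirit of Bourgain and Tzafriri \cite{BT}. On the negative side, Varopoulos \cite{Va} showed that $\ell^1(\Z,(1+|n|)^\alpha)$ is isomorphic to an operator algebra for $\alpha>\frac12$; see also \cite{LSS}. This is the reason behind Theorem \ref{main}(2) for $\alpha>\frac12$. For $\alpha\le\frac12$ we prove a truncated and rescaled version of his result and then couple many scales.

Section \ref{secR} contains the tools on random sums. Section \ref{secLoc} reduces the calculus to trigonometric polynomials. The first parts of Theorems \ref{main} and \ref{dyadic} are proved in Sections \ref{secMain} and \ref{secDy}, and the second parts in Section \ref{secEx}.

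\section{$R$-bounded sets and Gaussian sums}\label{secR}

We write $\jp t=1+|t|$. The circle $\T=\R/2\pi\Z$ carries normalized measure, $e_n(\theta)=e^{in\theta}$, and $\Pol_N$ is the span of the $e_n$ with $|n|\le N$. The letters $\epsilon,\epsilon'$ denote independent random signs and $\gamma$ denotes independent standard complex Gaussians. Random sums are normed in $L^2(\Omega;X)$.

A set $\tau\subset B(X)$ is $R$-bounded if $\|\sum\epsilon_iT_ix_i\|\le C\|\sum\epsilon_ix_i\|$ for all finite families $T_i\in\tau$, $x_i\in X$. The least such $C$ is $R(\tau)$. We use the following facts from \cite[Chapters 6--8]{HNVW}.
\begin{itemize}
\item[(R1)] Sums, products and closed absolutely convex hulls of $R$-bounded sets are $R$-bounded. Moreover $R(\bigcup_j\tau_j)\le\sum_jR(\tau_j)$.
\item[(R2)] Property $(\alpha)$ means that $\|\sum\epsilon_i\epsilon'_nx_{i,n}\|\cong\|\sum\epsilon_{i,n}x_{i,n}\|$. It implies finite cotype, so that random signs and Gaussians may be interchanged.
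\item[(R3)] If linear combinations $\xi_n$ of the Gaussians have a covariance matrix of norm at most $M^2$, then $\|\sum\xi_nx_n\|\le M\|\sum\gamma_nx_n\|$.
\item[(R4)] If $X$ has type $\ty>1$, then $X$ is $K$-convex. In that case Gaussian sums in $X^*$ norm those in $X$ up to a constant, $R$-bounds pass to adjoints, property $(\alpha)$ passes to $X^*$, and $X^*$ has type $\co'$ if $X$ has cotype $\co$.
\end{itemize}
We also need the matrix Chernoff inequality \cite[Theorem 1.1]{Tr} in the following form. If $Y_n$ are independent positive semidefinite $m\times m$ matrices with $\|Y_n\|\le M$ and $\|\sum\E Y_n\|\le M$, then
\begin{equation}\label{chernoff}
\mathbb P\Bigl(\Nm{\sum Y_n}\ge uM\Bigr)\le m\,(e/u)^u\qquad(u\ge e).
\end{equation}

The next lemma is used only for Theorem \ref{dyadic}. For $v\in L^2(\T)$ put $W_i(v)=\sum_m\hat v(m)\gamma_{i,m}$. The covariance matrix of a family $(W_i(v_n))_n$ is the Gram matrix of $(v_n)_n$.

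\begin{lem}\label{typelemma}
Let $X$ have property $(\alpha)$ and type $\ty\in(1,2]$, and let $\frac1r=\frac1\ty-\frac12$ and $N\ge2$. Let finitely many $h_i$ with $\|h_i\|_{L^r(\T)}\le1$ be given, and let $x_{i,n}\in X$ satisfy $\|\sum_i\gamma_ix_{i,n}\|\le1$ for each $|n|\le N$. Then
\[
\Nm{\sum_i\sum_{|n|\le N}W_i(h_ie_n)x_{i,n}}\lesssim N^{1/\ty}(\log N)^{3/2}.
\]
\end{lem}

\begin{proof}
Since $L^2(\Omega;X)$ has type $\ty$, (R2) gives for every set $S$ of indices $n$
\begin{equation}\label{typeS}
\Nm{\sum_i\sum_{n\in S}\gamma_{i,n}x_{i,n}}\lesssim|S|^{1/\ty}.
\end{equation}
The Gram matrix of $(he_n)_n$ has norm at most $\|h\|_\infty^2$. So the parts $h_i1_{|h_i|\le1}$ contribute $O(N^{1/\ty})$ by (R3), which settles the case $r=\infty$. The parts $h_i1_{|h_i|>N^{1/r}}$ have $L^2$ norm at most $N^{1/r-1/2}$. By the triangle inequality in $n$ they contribute $O(N^{1/r+1/2})=O(N^{1/\ty})$.

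The remainder splits into $O(\log N)$ levels. It therefore suffices to prove the bound $N^{1/\ty}(\log N)^{1/2}$ when, for some integer $1\le L\le N$, each $h_i$ is bounded by $(2L)^{1/r}$ and vanishes outside a set of measure $1/L$. Put $M=(2L)^{2/r}/L$.

Assign each $n$ independently and uniformly to one of $L$ classes $S_1,\dots,S_L$. The Gram matrix of $(h_ie_n)_{n\in S_c}$ has the same norm as
\[
\sum_{|n|\le N}1_{n\in S_c}\,\langle\,\cdot\,,h_ie_n\rangle\, h_ie_n ,
\]
which acts on a space of dimension at most $2N+1$. Each summand has norm at most $\|h_i\|_2^2\le M$, and the expectation of the sum has norm at most $\|h_i\|_\infty^2/L\le M$. Let $G_i$ be the event that all $L$ Gram matrices for the index $i$ have norm at most $CM\log N$. For a suitable absolute constant $C$, \eqref{chernoff} gives $\mathbb P(G_i)\ge\frac12$.

These events need not have a common point. However, the variables $\theta_i=1_{G_i}/\mathbb P(G_i)\le2$ have mean one. Hence the sum to be estimated is the average, over all partitions, of
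\[
\sum_{c=1}^L\ \sum_i\sum_{n\in S_c}W_i(\theta_ih_ie_n)x_{i,n}.
\]
For each partition, (R3), \eqref{typeS} and H\"older's inequality bound the norm of this expression by a constant times
\[
(M\log N)^{1/2}\sum_{c=1}^L|S_c|^{1/\ty}
\lesssim(\log N)^{1/2}L^{\frac1r-\frac12}L^{1-\frac1\ty}N^{1/\ty}
=(\log N)^{1/2}N^{1/\ty}.\qedhere
\]
\end{proof}

\section{The H\"ormander calculus and localization}\label{secLoc}

For sectorial operators and the $H^\infty$ calculus we follow \cite[Section 3]{KW}. In particular $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$.

\begin{defi}
Let $\mathcal F$ be $\Hor^\beta_p$ or $\Bes^\beta_{p,s}$. A $0$-sectorial operator $A$ has a bounded ($R$-bounded) $\mathcal F$ calculus if the operators $f(A)$ with $f\in\bigcap_{\sigma<\pi}H^\infty(\Sigma_\sigma)$ and $\|f\|_{\mathcal F}\le1$ form a bounded ($R$-bounded) set.
\end{defi}

Any $f\in\mathcal F$ is approximated by the functions
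\begin{equation}\label{mollify}
f^\varepsilon(\lambda)=\pi^{-1/2}\int_\R f(e^{\varepsilon u}\lambda)e^{-u^2}\,du .
\end{equation}
They extend to bounded holomorphic functions on every sector, and $\|f^\varepsilon\|_{\mathcal F}\le\|f\|_{\mathcal F}$.

We use two standard properties of Besov spaces with $\beta>0$; see \cite{Tri}.
\begin{itemize}
\item[(B1)] $B^\beta_{p,s}$ is stable under multiplication by test functions and under smooth changes of variable on compact intervals. For $g$ supported in a fixed interval of length less than $2\pi$, the norm is equivalent to $\|(2^{j\beta}\|\Delta_jg\|_p)_{j\ge0}\|_{\ell^s}$. Here $g=\sum\Delta_jg$, with $\Delta_jg\in\Pol_{2^j}$, is the Littlewood--Paley decomposition on $\T$.
\item[(B2)] If $\|f_j^{(l)}\|_p\le c_j2^{j(l-\beta)}$ for $j\ge0$ and $0\le l\le\lfloor\beta\rfloor+1$, then $\|\sum_jf_j\|_{B^\beta_{p,s}}\lesssim\|(c_j)\|_{\ell^s}$.
\end{itemize}

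From \cite[Theorems 6.1, 7.1, Proposition 7.5 and Section 4]{KW} we quote the following results, valid under (A).
\begin{itemize}
\item[(K1)] If $(W)_\alpha$ is $R$-bounded, or dyadically $R$-bounded, then so is $(S)_\alpha$.
\item[(K2)] Let $(S)_\alpha$ or $(\BIP)_\alpha$ be dyadically $R$-bounded, and let $r\in(1,2]$, $\frac1r>\delta$, $\beta>\alpha+\frac1r$. Then the holomorphic calculus extends to a homomorphism $\Hor^\beta_r\to B(X)$ which maps the unit ball to an $R$-bounded set. The vectors $\theta(A)y$ with $\theta\in C_c^\infty(0,\infty)$ and $y\in X$ are dense in $X$.
\end{itemize}
Since $X$ has finite cotype, such an $r$ exists.

\emph{Until the end of Section \ref{secDy} we assume (A) and that $(S)_\alpha$ or $(\BIP)_\alpha$ is dyadically $R$-bounded.} By (K1) this covers the wave operators as well. Put $\kappa(\lambda)=\lambda$ in the first case and $\kappa(\lambda)=\log\lambda$ in the second. Fix $\chi\in C_c^\infty(\frac14,4)$ with $\chi=1$ on $[\frac12,2]$. For $k,n\in\Z$ and $g\in C^\infty(\T)$ define
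\[
V_k(n)=(\chi e^{in\kappa})(2^kA),\qquad \Phi_k(g)=(\chi^2\cdot g\circ\kappa)(2^kA).
\]
Multiplicativity gives, for every $l\in\Z$,
\begin{equation}\label{identity}
\Phi_k(g)=V_k(-l)\sum_n\hat g(n-l)V_k(n).
\end{equation}

\begin{lem}\label{V}
The sets $\{\jp n^{-\alpha}V_k(n):k\in\Z\}$ are $R$-bounded uniformly in $n$. If $(S)_\alpha$, respectively $(\BIP)_\alpha$, is $R$-bounded, then so is their union.
\end{lem}

\begin{proof}
We have $V_k(n)=(\chi\exp)(2^kA)\,e^{-(1-in)2^kA}$, respectively $V_k(n)=\chi(2^kA)\,2^{ikn}A^{in}$. The first factors form an $R$-bounded set by (K2).
\end{proof}

The following is a Besov version of the localization principle \cite[Theorem 5.1]{KW}.

\begin{lem}\label{loc}
Let $1\le p,s\le\infty$ and $\beta>\frac1p$. Let $\mu>0$ be a function such that
\begin{equation}\label{Tset}
\bigl\{\mu(N)^{-1}\Phi_k(g):\ k\in\Z,\ N\in\{1,2,4,\dots\},\ g\in\Pol_N,\ \|g\|_p\le1\bigr\}
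\end{equation}
is $R$-bounded and $(2^{-j\beta}\mu(2^j))_{j\ge0}\in\ell^{s'}$. Then $A$ has an $R$-bounded $\Bes^\beta_{p,s}$ calculus.
\end{lem}

\begin{proof}
Let $m$ be smooth and supported in $[\frac12,2]$, with $\|m\|_{B^\beta_{p,s}}\le1$. Let $g$ be the periodization of $m\circ\kappa^{-1}$. The interval $\kappa((\frac14,4))$ is shorter than $2\pi$, so $m(2^kA)=\Phi_k(g)=\sum_j\Phi_k(\Delta_jg)$. By (B1) and H\"older's inequality, $\sum_j\mu(2^j)\|\Delta_jg\|_p\lesssim1$. Hence all these operators $m(2^kA)$ form an $R$-bounded set by (R1).

Let $\rho(\lambda)=\lambda(1+\lambda)^{-2}$ and $\rho_k=\rho(2^kA)$. The $H^\infty$ calculus bounds all finite sums $\sum\pm\rho_k$ uniformly. Since $\sum\rho_ky_k=\E(\sum\epsilon_k\rho_k)(\sum\epsilon_ly_l)$, we obtain
\[
\Nm{\sum\epsilon_k\rho_kx}\lesssim\|x\|,\qquad\Nm{\sum\rho_ky_k}\lesssim\Nm{\sum\epsilon_ky_k}.
\]
Choose a smooth $\varphi$ supported in $[\frac12,2]$ with $\sum_k\varphi(2^k\cdot)=1$ on $(0,\infty)$. Let finitely many $f_i$ with $\|f_i\|_{\Bes^\beta_{p,s}}\le1$ be given, each either bounded and holomorphic on all sectors or in $C_c^\infty(0,\infty)$. The functions $m_{i,k}=\varphi\rho^{-2}f_i(2^{-k}\cdot)$ are bounded in $B^\beta_{p,s}$. For $x_i$ in the dense set from (K2) we have $f_i(A)x_i=\sum_k\rho_km_{i,k}(2^kA)\rho_kx_i$, a finite sum. Using property $(\alpha)$ and the first paragraph in the middle step,
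\[
\Nm{\sum_i\epsilon'_if_i(A)x_i}
\lesssim\Nm{\sum_{i,k}\epsilon'_i\epsilon_km_{i,k}(2^kA)\rho_kx_i}
\lesssim\Nm{\sum_{i,k}\epsilon'_i\epsilon_k\rho_kx_i}
\lesssim\Nm{\sum_i\epsilon'_ix_i}.\qedhere
\]
\end{proof}

\section{$R$-bounds and the calculus of critical order}\label{secMain}

All cases of Theorem \ref{main} are governed by the quantities
\[
w(N)=\sum_{|l|\le N}\jp l^{-2\alpha},\qquad
\mu_p(N)=N^{\alpha+\max(\frac12,\frac1p)}\,w(N)^{-(\frac12-\frac1p)_+}.
\]
The sum $w(N)$ is comparable to $N^{1-2\alpha}$, $\log(2N)$ or $1$ according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$. Therefore
\begin{equation}\label{mu}
\mu_p(2^j)\cong
\begin{cases}
2^{j\beta_0(\alpha,p)},&\alpha\ne\frac12,\\
2^{j\beta_0(\alpha,p)}(1+j)^{-(\frac12-\frac1p)_+},&\alpha=\frac12.
\end{cases}
\end{equation}

\begin{prop}\label{transfer}
If $\{\jp n^{-\alpha}V_k(n):k,n\in\Z\}$ is $R$-bounded, then for $1\le p\le\infty$ the set \eqref{Tset} with $\mu=\mu_p$ is $R$-bounded.
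\end{prop}

\begin{proof}
Let first $p\le2$. For $g\in\Pol_N$ with $\|g\|_p\le1$, the Hausdorff--Young inequality gives $\sum_n|\hat g(n)|\jp n^\alpha\lesssim N^{\alpha+1/p}$. The claim follows from (R1) and \eqref{identity} with $l=0$.

Next let $p=\infty$. Take finitely many $k_i$, $N_i$, $x_i\in X$ and $g_i\in\Pol_{N_i}$ with $\|g_i\|_\infty\le1$. For $|n|\le2N_i$ and $|l|\le N_i$ put
\[
u_{i,n}=N_i^{-\alpha-\frac12}V_{k_i}(n)x_i,\qquad v_{i,l}=\sum_n\hat g_i(n-l)u_{i,n}.
\]
By \eqref{identity}, the vector $V_{k_i}(-l)v_{i,l}=N_i^{-\alpha-\frac12}\Phi_{k_i}(g_i)x_i$ does not depend on $l$. The variables $\sum_{|l|\le N_i}\jp l^{-\alpha}\gamma_{i,l}$ are independent Gaussians of variance $w(N_i)$. Hence
\begin{align*}
\Nm{\sum_i\gamma_i\frac{\Phi_{k_i}(g_i)x_i}{\mu_\infty(N_i)}}
&=\Nm{\sum_{i,l}\gamma_{i,l}\jp l^{-\alpha}V_{k_i}(-l)v_{i,l}}
\lesssim\Nm{\sum_{i,l}\gamma_{i,l}v_{i,l}}\\
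&\le\Nm{\sum_{i,n}\gamma_{i,n}u_{i,n}}
\lesssim\Nm{\sum_{i,n}\gamma_{i,n}N_i^{-\frac12}x_i}
\lesssim\Nm{\sum_i\gamma_ix_i}.
\end{align*}
The first and third inequalities use the hypothesis. The second is (R3), because the Toeplitz matrices $(\hat g_i(n-l))_{l,n}$ are contractions. The last one holds since $n$ takes $4N_i+1$ values.

For intermediate exponents, let $2<p<r\le\infty$, $\tau>0$ and $g\in\Pol_N$ with $\|g\|_p\le1$. Convolving $g1_{|g|>\tau}$ and $g1_{|g|\le\tau}$ with the de la Vall\'ee Poussin kernel, we obtain
\begin{equation}\label{split}
g=g_1+g_2,\qquad g_1,g_2\in\Pol_{2N},\qquad\|g_1\|_2\le3\tau^{1-p/2},\qquad\|g_2\|_r\le3\tau^{1-p/r}.
\end{equation}
For $r=\infty$ and $\tau=w(N)^{1/p}$ this gives $\mu_2(2N)\|g_1\|_2+\mu_\infty(2N)\|g_2\|_\infty\lesssim\mu_p(N)$. The claim now follows from the cases $p=2$ and $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
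By \eqref{mu}, a triple is admissible exactly when $(2^{-j\beta}\mu_p(2^j))_j\in\ell^{s'}$. Apply (K1), Lemma \ref{V}, Proposition \ref{transfer} and Lemma \ref{loc}.
\end{proof}

\begin{rem}
The calculus extends to every $f$ in an admissible class. Such an $f$ also lies in an admissible class with $s<\infty$, and there $\theta f^\varepsilon\to\theta f$ in norm for $\theta\in C_c^\infty(0,\infty)$. By the proof of Lemma \ref{loc}, the uniformly bounded operators $f^\varepsilon(A)$ converge on the vectors $\theta(A)y$. They therefore converge strongly, and strong limits preserve $R$-bounds.
\end{rem}

\section{Dyadic $R$-bounds, type and cotype}\label{secDy}

\begin{prop}\label{typeprop}
Let $\delta<\frac12$ and $N\ge2$. Then, with $1/0=\infty$,
\[
R\bigl(\{\Phi_k(g):k\in\Z,\ g\in\Pol_N,\ \|g\|_{1/\delta}\le1\}\bigr)\lesssim N^{2\alpha+\delta}(\log N)^3 .
\]
\end{prop}

\begin{proof}
Since $\delta<\frac12$ we have $\ty>1$, so (R4) applies. Take finitely many $k_i$ and $g_i$ as in the statement, and $x_i\in X$, $x_i^*\in X^*$ with $\|\sum\gamma_ix_i\|\le1$ and $\|\sum\gamma_ix_i^*\|\le1$. Put $\frac1{r_1}=\frac1\ty-\frac12$ and $\frac1{r_2}=\frac1{\co'}-\frac12$. These numbers add up to $\delta$, so we can factor $g_i=h_i\overline{\tilde h_i}$ with $\|h_i\|_{r_1}\le1$ and $\|\tilde h_i\|_{r_2}\le1$. Then
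\[
\hat g_i(n-l)=\E\,W_i(h_ie_{-n})\overline{W_i(\tilde h_ie_{-l})}.
\]
Summing \eqref{identity} over $|l|\le N$ and using independence in $i$, we get
\[
(2N+1)\sum_i\langle\Phi_{k_i}(g_i)x_i,x_i^*\rangle=\E\langle Z,Z^*\rangle,
\]
where
\[
Z=\sum_i\sum_{|n|\le2N}W_i(h_ie_{-n})V_{k_i}(n)x_i,\qquad
Z^*=\sum_i\sum_{|l|\le N}\overline{W_i(\tilde h_ie_{-l})}\,V_{k_i}(-l)^*x_i^*.
\]
The process $v\mapsto\overline{W_i(\bar v)}$ has the same distribution as $W_i$. Lemmas \ref{V} and \ref{typelemma}, the latter applied in $X$ and in $X^*$, give
\[
\|Z\|\lesssim N^{\alpha+1/\ty}(\log N)^{3/2},\qquad\|Z^*\|\lesssim N^{\alpha+1/\co'}(\log N)^{3/2}.
\]
Since $\frac1\ty+\frac1{\co'}-1=\delta$, the claim follows from (R4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyadic}(1)]
If $p_*\le2$ or $\alpha\ge\frac12-\delta$, then $\beta_\delta=\alpha+\max(\frac12,\frac1{p_*})$. In this case the claim follows from (K2) and the inclusion $\Hor^\beta_p\subset\Hor^\beta_r$ for $r\le p$.

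So let $p_*>2$ and $\alpha<\frac12-\delta$. Write $\frac1{p_*}=\frac{1-\vartheta}2+\vartheta\delta$ with $\vartheta\in(0,1]$. Let $M_r(N)$ be the $R$-bound of the operators $\Phi_k(g)$ with $k\in\Z$, $g\in\Pol_N$ and $\|g\|_r\le1$. For every $\varepsilon>0$, (K2) with $r=2$ and Proposition \ref{typeprop} give
\[
M_2(N)\lesssim N^{\alpha+\frac12+\varepsilon},\qquad M_{1/\delta}(N)\lesssim N^{2\alpha+\delta+\varepsilon}.
\]
If $\vartheta<1$, apply \eqref{split} with the exponents $p_*$ and $r=1/\delta$, and optimize in $\tau$. In all cases we obtain
\[
M_p(N)\le M_{p_*}(N)\lesssim M_2(2N)^{1-\vartheta}M_{1/\delta}(2N)^\vartheta
\lesssim N^{\alpha+\frac1{p_*}+\vartheta\alpha+\varepsilon}=N^{\beta_\delta+\varepsilon}.
\]
By (R1), the set \eqref{Tset} with $\mu(N)=N^{\beta_\delta+2\varepsilon}$ is $R$-bounded. Lemma \ref{loc} with $s=\infty$ and \eqref{emb} finish the proof.
\end{proof}

\section{Examples and optimality}\label{secEx}

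\subsection{From groups to sectorial operators}

Let $B$ be a bounded operator such that $e^{itB}$ grows polynomially. Its spectrum is real, and Fourier inversion defines $f(B)$ for $f\in C_c^\infty(\R)$. This is the usual calculus of a generalized scalar operator \cite{CF}. It depends only on the restriction of $f$ to a neighbourhood of the spectrum, is continuous for $C^\infty$ convergence there, and agrees with the Dunford calculus.

\begin{lem}\label{reduce}
Let $X$ have property $(\alpha)$, and let $B\in B(X)$ satisfy $\|e^{itB}\|\lesssim\jp t^{\alpha'}$ with $0<\alpha'\le\alpha$. Put $A_1=\|B\|+1+B$ and $A_2=e^B$.
\begin{enumerate}
\item Both operators satisfy (A). The sets $(S)_\alpha$ and $(W)_\alpha$ for $A_1$, and $(\BIP)_\alpha$ for $A_2$, are bounded. If $\alpha'<\alpha$, they are dyadically $R$-bounded.
\item If $A_1$ or $A_2$ has a bounded ($R$-bounded) $\Bes^\beta_{p,s}$ calculus, then the operators $f(B)$ with $f\in C_c^\infty(\R)$ and $\|f\|_{B^\beta_{p,s}}\le1$ form a bounded ($R$-bounded) set.
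\end{enumerate}
\end{lem}

\begin{proof}
(1) Both operators are bounded with spectrum in $(0,\infty)$, which implies (A). Also $A_2^{it}=e^{itB}$. From $\|e^{-uA_1}\|\le e^{-u}$ for $u\ge0$, the Laplace transform gives $\|(1+|t|A_1)^{-\alpha}\|\le\jp t^{-\alpha}$. Hence
\[
\|e^{-zA_1}\|\lesssim e^{-\Re z}(1+|z|)^{\alpha},\qquad\|(1+|t|A_1)^{-\alpha}e^{itA_1}\|\lesssim\jp t^{\alpha'-\alpha},
\]
which proves boundedness. For $|z|,|t|\le1$ these operators differ from the identity by $O(|z|)$ and $O(|t|)$. By (R1), the dyadic $R$-bounds are therefore at most a constant times
\[
1+\sum_ke^{-2^k\Re z}|2^kz|^\alpha\lesssim(|z|/\Re z)^\alpha
\qquad\text{and}\qquad1+\sum_{2^k|t|>1}|2^kt|^{\alpha'-\alpha}.
\]
The last sum is bounded if $\alpha'<\alpha$.

(2) Let $m$ be $f(\cdot-\|B\|-1)$, respectively $f\circ\log$, multiplied by a fixed function in $C_c^\infty(0,\infty)$ which equals $1$ near the spectrum of $A_i$. Then $\|m\|_{\Bes^\beta_{p,s}}\lesssim\|f\|_{B^\beta_{p,s}}$, and the approximations \eqref{mollify} satisfy $m^\varepsilon(A_i)\to f(B)$.
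\end{proof}

The next device turns a matrix coefficient with respect to large vectors into one with respect to unit vectors.

\begin{lem}\label{corner}
Let $D\in B(E)$ be such that $e^{itD}$ grows polynomially, and let $x\in E$, $y\in E^*$. Put $U_t=e^{itD}-I$. There is an operator $G$ on $\C\oplus E\oplus\C$ such that, for any $\ell^r$ norm on this direct sum,
\[
\|e^{itG}-I\|\le\|U_t\|+\|U_tx\|+\|y\circ U_t\|+|y(U_tx)|.
\]
If $f(0)=0$, the entry of $f(G)$ from the last summand to the first is $y(f(D)x)$. Moreover, $G$ is similar to $0\oplus D\oplus0$.
\end{lem}

\begin{proof}
Let $Q(\xi,v,\zeta)=v+\zeta x$ and $\iota v=(y(v),v,0)$, so that $Q\iota=I$. Put $G=\iota DQ$. Then $e^{itG}=I+\iota U_tQ$, and hence $f(G)=\iota f(D)Q$ if $f(0)=0$. The space is the direct sum of $\iota E$ and $\ker Q$, which gives the last claim.
\end{proof}

\subsection{The list of classes in Theorem \ref{main} is complete}

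We begin with the truncated version of Varopoulos's theorem. The operator is of Foguel--Hankel type.

\begin{lem}\label{hankel}
Let $d,b\in\N$ satisfy $\sum_{n=1}^b(dn)^{-2\alpha}\le K$, and put $\omega(n)=1+(d\min(|n|,b))^\alpha$. Let $(a_n)_{n\in\Z}$ be supported in $\{1,\dots,b\}$, with $|a_n|\le\omega(n)$. Then there are an invertible Hilbert space operator $T$ and unit vectors $x_0,y_0$ such that
\[
\|T^n\|\le C_{\alpha,K}\,\omega(n),\qquad\langle T^nx_0,y_0\rangle=a_n\qquad(n\in\Z).
\]
\end{lem}

\begin{proof}
The weight $\omega\ge1$ is nondecreasing in $|n|$ and satisfies $\omega(m+n)\le2^\alpha\max(\omega(m),\omega(n))$. With $K_1=1+2K$ we have $\sum_{|n|\le b}\omega(n)^{-2}\le K_1$. By monotonicity, for every set $I$ of $b$ consecutive integers and every $n$,
\begin{equation}\label{weights}
\sum_{r\in I}\omega(r)^{-2}\le K_1,\qquad\min(2|n|+1,b)\le K_1\omega(n)^2.
\end{equation}
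Let $H_+$ and $H_-$ be the spaces of sequences on $\Z$ with norms $\|u/\omega\|_{\ell^2}$ and $\|\omega v\|_{\ell^2}$. The shifts $S_+u(l)=u(l+1)$ and $S_-v(r)=v(r-1)$ satisfy $\|S_\pm^n\|\le2^\alpha\omega(n)$. Let $\Gamma$ be the matrix $\Gamma(l,r)=a_{l+r}1_{l>r}$. On finitely supported sequences in $H_+\oplus H_-$ the formula
\[
T^n=\begin{pmatrix}S_+^n&C_n\\0&S_-^n\end{pmatrix},\qquad C_n=S_+^n\Gamma-\Gamma S_-^n,
\]
defines a group, and
\[
C_n(l,r)=a_{l+r+n}\,(1_{l-r>-n}-1_{l-r>n}).
\]
Thus $C_n(0,0)=a_n$. We take for $x_0\in H_-$ and $y_0\in H_+$ the unit vectors at the index $0$.

It remains to bound the matrix $|C_n(l,r)|/(\omega(l)\omega(r))$ on $\ell^2(\Z)$. Its entries vanish unless $|l-r|\le|n|$ and $1\le l+r+n\le b$. In that case $|l+r+n|\le2|l|+2|n|$.

In the rows with $|l|\le2|n|$ we have $|a_{l+r+n}|\lesssim\omega(n)$. So this part is dominated by a constant times
\[
\omega(n)\,\frac{1_{1\le l+r+n\le b}}{\omega(l)\omega(r)}.
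\]
By \eqref{weights} and Schur's test with the test sequence $1/\omega$, this matrix has norm at most $K_1\omega(n)$.

In the rows with $|l|>2|n|$ we have $|a_{l+r+n}|\lesssim\omega(l)$ and $|r|\ge|n|$, so the entries are $O(1/\omega(n))$. Each row and each column contains at most $\min(2|n|+1,b)$ nonzero entries. By \eqref{weights}, this part has norm $O(K_1\omega(n))$ as well.
\end{proof}

Functions supported in $(0,2\pi)$ will be identified with functions on $\T$.

\begin{lem}\label{block}
Let $d,b,K$ be as in Lemma \ref{hankel}, and let $g\in C_c^\infty(1,2)$. There are a bounded operator $D$ on a Hilbert space $E$, a vector $x\in E$ and a functional $y\in E^*$ with $\|y\|\le1$, such that the following hold.
\begin{enumerate}
\item $\|e^{itD}-I\|+\|(e^{itD}-I)x\|\le C_{\alpha,K}\Theta(t)$, where $\Theta(t)=d^{\alpha-1}|t|$ for $|t|\le d$ and $\Theta(t)=\min(|t|,db)^\alpha$ for $|t|\ge d$.
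\item $f(D)=0$ if $f$ vanishes on $[\frac1{2d},\frac3d]$.
\item $y(g(dD)x)=\sum_{n=1}^b(dn)^\alpha|\hat g(n)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{hankel} with $|a_n|=(dn)^\alpha$ and $a_n\hat g(n)\ge0$ for $1\le n\le b$. For $h\in C^\infty(\T)$ put $h(T)=\sum\hat h(n)T^n$. Fix $\eta,\tilde\eta\in C_c^\infty(\frac12,3)$ with $\eta=1$ on $[1,2]$ and $\tilde\eta\eta=\eta$. Let $E$ be the closure of the range of $\eta(T)$. Then
\[
\pi(f)=\bigl(\tilde\eta f(\cdot/d)\bigr)(T)\big|_E
\]
defines a continuous unital homomorphism on $C^\infty(\R)$. Let $D$ be the image of the identity function. Then $e^{itD}=\pi(e^{it\cdot})$ and $f(D)=\pi(f)$. Put $x=\eta(T)x_0$ and $y=\langle\cdot,y_0\rangle$. Now (2) is clear, and (3) follows from $g(dD)x=g(T)x_0$.

For (1), let $\tau=t/d$. It suffices to bound $\sum_n|\hat h(n)|\omega(n)$ for $h=\eta\,(e^{i\tau\cdot}-1)$ and $h=\tilde\eta\,(e^{i\tau\cdot}-1)$. If $|\tau|\le1$, then $|\hat h(n)|\lesssim|\tau|\jp n^{-\alpha-2}$, and the sum is $O(d^\alpha|\tau|)$. If $|\tau|\ge1$, then $|\hat h(n)|\lesssim\jp{n-\tau}^{-\alpha-2}+\jp n^{-\alpha-2}$, and the sum is $O(d^\alpha\min(|\tau|,b)^\alpha)$.
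\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $\beta<\beta_0$ we have $\Bes^{\beta_0}_{p,\infty}\subset\Bes^\beta_{p,s}$, and $(\beta_0,p,\infty)$ is not admissible. So we only need to exclude the non-admissible triples with $\beta=\beta_0(\alpha,p)$. Fix such a triple. Then $s>1$, and if $\alpha=\frac12$ we also have $1-\frac1s\ge(\frac12-\frac1p)_+$.

For each $m\in\N$ we shall construct a Hilbert space operator $G$ and a nonzero $f\in C_c^\infty(\R)$ with
\begin{equation}\label{goal}
\|G\|\le C_\alpha,\qquad\|e^{itG}\|\le C_\alpha\jp t^\alpha,\qquad
\|f(G)\|\ge c_{\alpha,p,s}\,m^{1-1/s}\|f\|_{B^\beta_{p,s}}.
\end{equation}
Let $B$ be the Hilbert direct sum of these operators over all $m,p,s$. Bounded sets of Hilbert space operators are $R$-bounded, so Lemma \ref{reduce} then proves the theorem.

\emph{Step 1: test functions.} For all sufficiently large $M$ there are $h_M\in C_c^\infty(1,2)$ with
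\begin{equation}\label{hM}
\|h_M^{(l)}\|_p\le C_lM^l\quad(l\ge0),\qquad\sum_{M/2<n\le M}|\hat h_M(n)|\gtrsim M^{\max(\frac12,\frac1p)}.
\end{equation}
To see this, fix a nonzero $\phi\ge0$ in $C_c^\infty(1,2)$. If $p\le2$, take $h_M(\theta)=M^{1/p}\phi(1+M(\theta-1))$. Then $|\hat h_M(n)|\gtrsim M^{1/p-1}$ for $|n|\le M$.

If $p>2$, take $h_M(\theta)=\phi(\theta)e^{iM\theta^2/4}$. Van der Corput's lemma gives $|\hat h_M(n)|\lesssim M^{-1/2}$ for all $n$. Integration by parts gives $|\hat h_M(n)|\lesssim(M+|n|)^{-1}$ for $n\notin(M/2,M]$. By Parseval's identity, $\sum_{M/2<n\le M}|\hat h_M(n)|^2\gtrsim1$ for large $M$, and \eqref{hM} follows.

\emph{Step 2: one block.} Choose a power of two $d$ and a finite set $J\subset\N$ as follows.
\begin{itemize}
\item If $\alpha>\frac12$, let $d=1$ and let $J$ consist of $m$ large integers.
\item If $\alpha=\frac12$, let $d$ be large and $J=\{d+1,\dots,2d\}$.
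\item If $\alpha<\frac12$, let $J=\{j\}$ with $j$ large and $d=2^{\lceil(1-2\alpha)j\rceil}$.
\end{itemize}
In each case $2^j/d$ is large and $d\cong w(2^j)$ for $j\in J$. Put $b=2^{\max J}/d$. Then
\[
\sum_{n=1}^b(dn)^{-2\alpha}\le\frac1d\sum_{l=1}^{db}l^{-2\alpha}\lesssim\frac{w(db)}d\lesssim1,
\]
with constants depending only on $\alpha$. So Lemma \ref{block} applies to
\[
g=|J|^{-1/s}d^{1/p}\sum_{j\in J}\pm2^{-j\beta}h_{2^j/d}.
\]
By \eqref{hM}, the summands of $g(d\,\cdot)$ satisfy the hypothesis of (B2) with $c_j\lesssim|J|^{-1/s}$.

The average of $|\hat g(n)|$ over all choices of signs is at least the modulus of the $n$th coefficient of any one summand. The ranges of $n$ in \eqref{hM} are disjoint for different $j$. Hence some choice of signs gives
\begin{align*}
y(g(dD)x)&\gtrsim|J|^{-1/s}\sum_{j\in J}2^{j(\alpha-\beta)}d^{1/p}(2^j/d)^{\max(\frac12,\frac1p)}\\
&\cong|J|^{-1/s}\sum_{j\in J}2^{-j\beta}\mu_p(2^j).
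\end{align*}
By \eqref{mu}, the last expression is comparable to $m^{1-1/s}$ if $\alpha>\frac12$, to $d^{\,1-\frac1s-(\frac12-\frac1p)_+}\ge1$ if $\alpha=\frac12$, and to $1$ if $\alpha<\frac12$. For $\alpha>\frac12$, Lemma \ref{corner} now yields \eqref{goal} with $f=g$.

\emph{Step 3: coupling the blocks.} Let $\alpha\le\frac12$. Then $d$ can be taken arbitrarily large. Choose $m$ blocks as in Step 2, indexed by $\nu$, with $d_{\nu+1}\ge4d_\nu b_\nu$. Apply Lemma \ref{corner} to
\[
D=\bigoplus_\nu D_\nu,\qquad x=(x_\nu)_\nu,\qquad y((v_\nu)_\nu)=\sum_\nu y_\nu(v_\nu).
\]
For a given $t$, at most one $\nu$ satisfies $d_\nu<|t|<d_\nu b_\nu$. The other blocks give two geometric series, since $0<\alpha<1$. Thus
\[
\|e^{itG}-I\|\lesssim\sum_\nu\Theta_\nu(t)
\le|t|^\alpha+\sum_{d_\nu\ge|t|}d_\nu^{\alpha-1}|t|+\sum_{d_\nu b_\nu\le|t|}(d_\nu b_\nu)^\alpha\lesssim|t|^\alpha .
\]
Letting $t\to0$ in the first inequality gives $\|G\|\lesssim\sum_\nu d_\nu^{\alpha-1}\lesssim1$.

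Put $f=\sum_\nu g_\nu(d_\nu\,\cdot)$. The sets $J_\nu$ are disjoint, so $\|f\|_{B^\beta_{p,s}}\lesssim m^{1/s}$ by (B2). By Lemma \ref{block}(2), $f(D_\nu)=g_\nu(d_\nu D_\nu)$. Since $f(0)=0$,
\[
\|f(G)\|\ge\sum_\nu y_\nu(g_\nu(d_\nu D_\nu)x_\nu)\gtrsim m .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{The threshold in Theorem \ref{dyadic} cannot be lowered}

\begin{proof}[Proof of Theorem \ref{dyadic}(2)]
Let $\beta<\beta_\delta(\alpha,p)$. By \eqref{emb} and Lemma \ref{reduce}, it suffices to find a bounded operator $B$ with $\|e^{itB}\|\lesssim\jp t^{\alpha'}$ for some $\alpha'<\alpha$, for which the conclusion of Lemma \ref{reduce}(2) fails with $s=1$. If $\delta=0$, or if $\frac1p\ge\delta\ge\frac12$, then $\beta_\delta=\beta_0$ and Theorem \ref{main}(2) already gives the counterexample. Two cases remain.

\emph{Case 1: $\delta\ge\frac12$ and $\frac1p<\delta$.} Here $\beta_\delta=\alpha+\delta$, and the order in \cite{KW} is optimal; compare \cite[Section 8.5]{KW}. Choose $0<\alpha'<\alpha$ with $\beta<\alpha'+\delta$. Let $X$ consist of the functions $F:\R\to\ell^\co$ with Fourier support in $[-1,1]$ and with finite norm $\|\jp\cdot^{\alpha'}F\|_{L^\ty(\R;\ell^\co)}$. It is isometric to a closed subspace of $L^\ty(\R;\ell^\co)$, so it has type $\ty$, cotype $\co$ and property $(\alpha)$. The translations $e^{itB}F=F(\cdot-t)$ have a bounded generator and norm at most $\jp t^{\alpha'}$.

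If the set in Lemma \ref{reduce}(2) were $R$-bounded, then $R(\{e^{inB}:N\le n<2N\})\lesssim N^\beta$. Let $\phi$ be a Schwartz function with Fourier support in $[-1,1]$ and $|\phi|\ge1$ on $[0,1]$. Let $x_n$ be $\phi$ times the $n$th unit vector of $\ell^\co$. Summing over $N\le n<2N$, we find
\[
\Nm{\sum\epsilon_nx_n}\cong N^{1/\co},\qquad\Nm{\sum\epsilon_ne^{inB}x_n}\gtrsim N^{\alpha'+1/\ty},
\]
a contradiction.

\emph{Case 2: $0<\delta<\frac12$.} Put $\frac1q=\frac12-\delta$ and
\[
\Psi(a,u)=a+\min\Bigl(a,\frac uq\Bigr)+u\delta+\frac{1-u}p .
\]
We have $\beta_\delta(\alpha,p)=\Psi(\alpha,u)$ with $u=0$ if $p\le2$, with $u=\min(1,q\alpha)$ if $\delta\le\frac1p<\frac12$, and with $u=1$ if $\frac1p<\delta$. So we can fix $0<a<\alpha'<\alpha$ and $0<u<1$ with $\beta<\Psi(a,u)$. Let $\Lambda$ be large, and put
\[
b=\lfloor\Lambda^u\rfloor,\qquad K=\Lambda^a,\qquad K'=\min(K,b^{1/q}).
\]

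\emph{One factor.} On $E=\C^{\Z/b\Z}$ let $D$ multiply the character $n\mapsto e^{2\pi ijn/b}$ by $j$, for $1\le j\le b$. The convolution kernel of $e^{itD}$ has $\ell^1$ norm $O(\log b)$, uniformly in $t$. Let $r_1,\dots,r_b$ be the Rudin--Shapiro signs, which satisfy $|\sum_jr_je^{ijt}|\lesssim b^{1/2}$ for all $t$. Let $P$ multiply the $j$th character by $r_j$. Then $P^2=I$, and the kernel of $Pe^{itD}$ is bounded by $Cb^{-1/2}$. In particular its $\ell^q$ norm is $O(b^{-\delta})$.

Let $v_0$ be the indicator function of $0$, and define
\[
\|v\|_{(0)}=\|v\|_{\ell^q},\qquad\|v\|_{(1)}=b^{-\delta}\|Pv\|_{\ell^{q'}},\qquad x=K'b^\delta Pv_0,\qquad y(v)=Kv(0).
\]
For both norms we have $\|x\|\lesssim K$, $\|y\|\lesssim K$ and $\|e^{itD}\|\lesssim\log b$. Moreover
\[
|y(e^{itD}x)|\lesssim KK'b^{\delta-1/2}\le K,\qquad y(Px)=KK'b^\delta .
\]
Let $F_0$ be the $\ell^q$ sum $\C\oplus(E,\|\cdot\|_{(0)})\oplus\C$, and let $F_1$ be the $\ell^{q'}$ sum $\C\oplus(E,\|\cdot\|_{(1)})\oplus\C$. In suitable bases, which share their first and last vectors, these spaces are $\ell^q_{b+2}$ and $\ell^{q'}_{b+2}$. The operator $G$ from Lemma \ref{corner} is diagonalizable with eigenvalues $0,\dots,b$, and $\|e^{itG}\|\lesssim K\log b$ on both spaces. We now fix $\Lambda\ge b+1$ so large that
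\begin{equation}\label{choice}
\sup_t\|e^{itG}\|_{B(F_i)}\le\Lambda^{\alpha'}\quad(i=0,1),\qquad KK'b^\delta\ge2\Lambda^\beta(b/\Lambda)^{1/p}.
\end{equation}
The second inequality can be achieved because $\beta<\Psi(a,u)$.

\emph{Tensor powers.} Give $F_0^{\otimes n}$ and $F_1^{\otimes n}$ the $\ell^q$ and $\ell^{q'}$ norms in the respective product bases. Put $B_n=\sum_{j=1}^n\Lambda^{-j}G^{(j)}$, where $G^{(j)}$ is $G$ acting in the $j$th factor. In both norms and uniformly in $n$, we have $\|B_n\|\le\|G\|$ and
\[
\|e^{itB_n}\|\le\prod_{j=1}^n\min\bigl(\Lambda^{\alpha'},e^{|t|\Lambda^{-j}\|G\|}\bigr)\le e^{2\|G\|}\jp t^{\alpha'}.
\]
The eigenvalues of $B_n$ are $\xi_k=\sum_jk_j\Lambda^{-j}$ for $k\in\{0,\dots,b\}^n$. They are $\Lambda^{-n}$-separated because $\Lambda\ge b+1$. Fix $\phi\in C_c^\infty(-\frac12,\frac12)$ with $\phi(0)=1$, and put
\[
f_n(\xi)=\sum_{k\in\{1,\dots,b\}^n}r_{k_1}\cdots r_{k_n}\,\phi(\Lambda^n(\xi-\xi_k)).
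\]
By (B2), $\|f_n\|_{B^\beta_{p,1}}\lesssim\Lambda^{n\beta}(b/\Lambda)^{n/p}$. Also $f_n(B_n)=r(G)^{\otimes n}$, where $r(0)=0$ and $r(j)=r_j$. The entry of this operator from the last basis vector to the first is $y(Px)^n$. By \eqref{choice},
\begin{equation}\label{blowup}
y(Px)^n\gtrsim2^n\|f_n\|_{B^\beta_{p,1}}.
\end{equation}

\emph{The space.} Let $X_0\cong\ell^q$ be the $\ell^q$ sum of the spaces $F_0^{\otimes n}$, and let $X_1\cong\ell^{q'}$ be the $\ell^{q'}$ sum of the spaces $F_1^{\otimes n}$. They form a compatible couple. Define $\vartheta\in[0,1]$ by $\frac1\ty=\frac12+\vartheta\delta$. Let $X=[X_0,X_1]_\vartheta$ be the complex interpolation space, with $X=X_\vartheta$ for $\vartheta\in\{0,1\}$.

By interpolation, $X$ has type $\ty$ and $X^*$ has type $\co'$, so $X$ has cotype $\co$. The operators $Z\mapsto\sum_{k,l}\pm\epsilon_k\epsilon'_l\,\E(\epsilon_k\epsilon'_lZ)$ are uniformly bounded on $L^2(\Omega;X_0)$ and $L^2(\Omega;X_1)$, because $X_0$ and $X_1$ are $K$-convex and have property $(\alpha)$. They are therefore uniformly bounded on $L^2(\Omega;X)$, and so $X$ has property $(\alpha)$.

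The operator $B=\bigoplus_nB_n$ is bounded on $X$, and $\|e^{itB}\|\lesssim\jp t^{\alpha'}$. In each summand, the last basis vector and the first coordinate functional have norm one for both endpoint spaces, and hence norm at most one for $X$. By \eqref{blowup}, $\|f_n(B)\|\gtrsim2^n\|f_n\|_{B^\beta_{p,1}}$. Thus the set in Lemma \ref{reduce}(2) is unbounded. If $\ty=2$ or $\co=2$, then $X$ is $\ell^q$ or $\ell^{q'}$, which gives the last assertion of the theorem.
\end{proof}

\end{document}
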